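\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Atoms}{\mathbb{A}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Fail}{\mathrm{Fail}}
\newcommand{\diam}{\diamondsuit}
\newcommand{\step}{\longrightarrow}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\freshpath}{\textnormal{\textsc{\#Path}}}
\newcommand{\vaform}{{\vec{\mathcal{L}}}_{\mu}^{\Atoms}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
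\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title{Fresh Paths in $\mu$-calculus with Oligomorphic Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{modal $\mu$-calculus, sets with atoms, random graph}

\begin{abstract}
Klin and \L{}e\l{}yk proved that the vectorial $\mu$-calculus over ordered atoms cannot define the existence of an infinite path on which no atom repeats, and asked about the random graph. We prove that this property is undefinable over every oligomorphic structure of atoms. For models with finitely many atoms true in each state the answer depends on the structure, and we give a necessary and sufficient condition for definability. The condition fails for the random graph and all other infinite homogeneous graphs, but it holds for a homogeneous directed graph.
\end{abstract}

\maketitle

\section{Introduction}

The $\mu$-calculus with atoms~\cite{KL17,KL19} describes transition systems whose states carry data values, called \emph{atoms}, from an infinite structure $\Atoms$. Its connectives may range over atoms. For instance, the formula
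\[
\bigwedge_{a\in\Atoms}\nu X.\Big(\Box X\land\big(\neg a\lor\Box\,\nu Y.(\neg a\land\Box Y)\big)\Big)
\]
says that every path is \emph{fresh}: no atom holds at two different positions on it. The existential counterpart, ``some infinite path from the current state is fresh'', is known as \freshpath{}.

Klin and \L{}e\l{}yk showed that \freshpath{} is undefinable in the scalar calculus over equality atoms~\cite{KL17}, and then in the stronger vectorial calculus over ordered atoms~\cite[Sect.~11]{KL19}. They asked how far this generalizes, and posed the case of the random (Rado) graph as an open problem~\cite[Sect.~12]{KL19}. In that graph a single atom can encode any subset of a given finite set, so a formula has enough memory for the history of a path.

In this paper we answer both questions. We first prove that \emph{\freshpath{} is undefinable over every oligomorphic structure of atoms}, even on orbit-finite models (Theorem~\ref{thm:all}). The proof is short, but it uses states where cofinitely many atoms hold. Such states are allowed in~\cite{KL19}, yet the counterexamples there do not need them. It is natural to ask whether undefinability persists when each state satisfies one atom, or finitely many.

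Most of the paper concerns this harder question, whose answer depends on $\Atoms$. We prove that on such models \emph{\freshpath{} is definable if and only if $\Atoms$ has a generator} (Theorem~\ref{thm:char}). Roughly, a generator is an orbit-finite game that outputs atoms, in which one player can force any prescribed repetition-free word while the other can prevent all repetitions. There is no generator over structures without the independence property, over random ordered structures of any finite signature, or over any countably infinite homogeneous graph. So over the random graph \freshpath{} is undefinable even with exactly one atom per state (Corollary~\ref{cor:graphs}). The bisimulation games of~\cite{KL19} cannot prove this (Proposition~\ref{prop:bisim}). On the other hand, the generic directed graph without directed triangles does have a generator (Theorem~\ref{thm:digraph}). Infinite sets of atoms in states are therefore unavoidable in Theorem~\ref{thm:all}.

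Later work on \freshpath{} has concentrated on extending the logic. Eberhart and Klin~\cite{EK19} added tests for freshness with respect to the history, and Bandukara and Tzevelekos~\cite{BT26} studied a vectorial logic with such tests and the complexity of its model checking. Both papers use equality atoms. We know of no earlier result on the definability of \freshpath{} in the original calculus beyond equality and ordered atoms.

Two of our tools have relatives in the theory without atoms. The elimination of $\Box$ in Lemma~\ref{lem:box} resembles the \L{}o\'s--Tarski theorem for the $\mu$-calculus~\cite{DH00}, though the proof is different. Generators are a form of history-deterministic, or good-for-games, automata~\cite{HP06}, in the alternating version studied in~\cite{BL19}. The connection between such automata and path quantifiers goes back to~\cite{KSV06}.

Sect.~\ref{sec:prelim} recalls the calculus. Sect.~\ref{sec:all} proves undefinability over all atoms. Sects.~\ref{sec:box}--\ref{sec:gen} establish the characterization, and Sects.~\ref{sec:no}--\ref{sec:yes} apply it. Sect.~\ref{sec:bisim} discusses bisimulations, and Sect.~\ref{sec:future} lists remaining questions.

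\section{$\mu$-calculus with atoms}\label{sec:prelim}

\subsection{Sets with atoms}
We follow the terminology of~\cite{KL19}; see also~\cite{Boj,BKL14}. Throughout, $\Atoms$ is a countably infinite structure that is \emph{oligomorphic}: its automorphism group $\aut$ has finitely many orbits on each $\Atoms^n$. For a finite $S\subseteq\Atoms$, the group $\aut_S$ consists of the automorphisms that fix $S$ pointwise, and its orbits are \emph{$S$-orbits}. An object is \emph{supported} by $S$ if $\aut_S$ fixes it, and \emph{equivariant} if it is supported by $\emptyset$. Sets with atoms are hereditarily finitely supported, and such a set is \emph{orbit-finite} if it is a finite union of $S$-orbits for some $S$. Paths and strategies need not be finitely supported. We write $F+a$ for $F\cup\{a\}$.

Finite products of orbit-finite sets are orbit-finite. We also use the following standard facts.
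\begin{enumerate}
\item[(O1)] An equivariant orbit-finite set has finitely many $S$-orbits, hence finitely many subsets supported by $S$, for every finite $S$. Its elements have supports of bounded size.
\item[(O2)] The set $\acl(S)$ of atoms with a finite $S$-orbit is finite, of size bounded in terms of $|S|$.
\item[(O3)] (Neumann's lemma~\cite{Neu76}.) If $U,F\subseteq\Atoms$ are finite and $U\cap\acl(\emptyset)=\emptyset$, then $U\cdot\pi$ is disjoint from $F$ for some $\pi\in\aut$.
\end{enumerate}

\subsection{Models and formulas}
Basic predicates are atoms. A \emph{model} $\K$ is a set with atoms $K$ of states, with a finitely supported transition relation $\step$ and a finitely supported function that assigns a set $\pred(x)\subseteq\Atoms$ to each state. A state $x_0$ satisfies \freshpath{} if there is an infinite path $x_0\step x_1\step\cdots$ with $\pred(x_i)\cap\pred(x_j)=\emptyset$ for all $i\neq j$.

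\begin{defin}
A model is \emph{finitary} if every $\pred(x)$ is finite. It is \emph{plain} if it is equivariant and orbit-finite, and every $\pred(x)$ consists of a single atom $\lab(x)$, the \emph{label} of $x$.
\end{defin}

Formulas of the vectorial calculus $\vaform$ are given by
\[
\phi::= a\mid X\mid\textstyle\bigvee\Phi\mid\neg\phi\mid\diam\phi\mid\mu X_i.\{X_j.\phi_j\}_{j\in J}.
\]
Here $\Phi$ and the system of equations are orbit-finite, and bound variables occur positively. The last construct denotes the $i$-th component of the least solution of the system. The duals $\bigwedge,\Box,\nu$ are as usual. In the \emph{scalar} calculus every system has one equation.

A property is \emph{definable on} a class of models if some closed formula of $\vaform$ holds, in each of these models, exactly at the states with the property. If $\phi$ defines \freshpath{} on a class of equivariant models, then so does $\bigvee\{\phi\cdot\pi\mid\pi\in\aut\}$. In undefinability proofs we may therefore assume that formulas are equivariant.

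\subsection{Automata}
It is convenient to present formulas as automata.

\begin{defin}
An \emph{automaton} is an equivariant orbit-finite directed graph on a set $V$ of \emph{nodes}, with equivariant functions that give each node a rank $\Omega(v)\in\mathbb{N}$ and a kind: $\vee$, $\wedge$, $\diam$, $\Box$, or a literal $a$ or $\neg a$. A \emph{modal} node $v$, of kind $\diam$ or $\Box$, has exactly one successor $v^+$.
\end{defin}

The \emph{acceptance game} on a model $\K$ has positions $\pair{v}{x}\in V\times K$. At a $\vee$-node the player $\exists$, and at a $\wedge$-node the player $\forall$, replaces $v$ by a successor. At a $\diam$-node $\exists$, and at a $\Box$-node $\forall$, moves to some $\pair{v^+}{y}$ with $x\step y$. At a literal the play ends, and $\exists$ wins if and only if the literal holds at $x$. A player who cannot move loses. An infinite play is won by $\exists$ if and only if the greatest rank seen infinitely often is even. We write $x\models v$ if $\exists$ has a winning strategy from $\pair{v}{x}$. A $\wedge$-node without successors is denoted $\top$, and a $\vee$-node without successors $\bot$.

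\begin{lem}\label{lem:aut}
Closed equivariant formulas define the same properties as equivariant nodes of automata.
\end{lem}
\begin{proof}
The passage from formulas to automata is the adequacy theorem of~\cite[Sect.~7]{KL19}, whose proof does not depend on the structure of atoms. The nodes are occurrences of subformulas in the negation normal form; fixpoint formulas and variables become $\vee$-nodes with one successor.

Conversely, take an automaton with ranks at most $d$, and variables $X^i_v$ for $0\leq i\leq d$ and $v\in V$. For a node $v$ of rank $i$, let $\phi^{-1}_v$ be $\bigvee_{v\to u}X^i_u$, $\bigwedge_{v\to u}X^i_u$, $\diam X^i_{v^+}$, $\Box X^i_{v^+}$ or a literal, according to the kind of $v$. Put
\[
\phi^i_v=\eta_iX^i_v.\{X^i_u.\phi^{i-1}_u\}_{u\in V},
\]
where $\eta_i$ is $\nu$ for even $i$ and $\mu$ for odd $i$. Identify subsets of $V\times K$ with $V$-indexed families of subsets of $K$. Then $(\phi^d_v)_{v\in V}$ is the classical fixpoint expression for the winning region of a parity game~\cite{EJ91,Wal02}.
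\end{proof}

\section{Undefinability over all atoms}\label{sec:all}

As in~\cite[Sect.~11]{KL19}, we delete one transition from a model and imitate it by its image under an automorphism. A cofinite set of predicates lets us do this without any knowledge of $\Atoms$.

\begin{thm}\label{thm:all}
Over every oligomorphic structure of atoms, \freshpath{} is undefinable on equivariant orbit-finite models.
\end{thm}
\begin{proof}
Take any automaton, and let $k$ be such that each node has a support of size at most $k$. By (O2), there is a finite $U\subseteq\Atoms$ with $|U|>|\acl(S)|$ whenever $|S|\leq k$. Consider the model with a state $z$ and states $x_T,x'_T,y_T$ for all $T$ in the orbit of $U$, where
\[
\pred(x_T)=\pred(x'_T)=T,\qquad\pred(y_T)=\Atoms\setminus T,\qquad\pred(z)=\emptyset.
\]
The transitions are
\[
x_T\step y_{T'}\ \text{ for all }T',\qquad x'_T\step y_{T'}\ \text{ for }T'\neq T,\qquad y_T\step z\step z.
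\]
This model is equivariant and orbit-finite. Since $|U|=|T'|$, the sets $U$ and $\Atoms\setminus T'$ are disjoint exactly when $T'=U$. Thus $x_U$ satisfies \freshpath{} and $x'_U$ does not.

Let $u$ be a node, with a support $S$ of size at most $k$. Some atom of $U$ has an infinite $S$-orbit, so $U\cdot\pi\neq U$ for some $\pi\in\aut_S$. By equivariance, $y_U\models u$ if and only if $y_{U\cdot\pi}\models u$. Now $y_{U\cdot\pi}$ is a successor of $x'_U$, and $y_U$ is the only additional successor of $x_U$. Hence $x_U$ and $x'_U$ satisfy the same modal nodes.

The two states also satisfy the same literals, so the acceptance games from them coincide until a modal node is reached. They therefore satisfy the same nodes, and Lemma~\ref{lem:aut} completes the proof.
\end{proof}

\section{Elimination of boxes}\label{sec:box}

We now turn to plain and finitary models. The first step is to take away from $\forall$ the ability to choose transitions. Call a plain model \emph{stale} if none of its states satisfies \freshpath{}.

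\begin{lem}\label{lem:box}
Assume that \freshpath{} is definable on plain models. Then there is an automaton without $\Box$-nodes, and a $\diam$-node $v_*$ in it, such that for every plain model $\M$:
\begin{enumerate}
\item[(i)] if a successor of $x$ satisfies \freshpath{}, then $x\models v_*$;
\item[(ii)] if $\M$ is stale, then no state satisfies $v_*$.
\end{enumerate}
\end{lem}
\begin{proof}
Let a node $v_0$ of an automaton $\A$ define \freshpath{} on plain models. Let $\Sat(\M)$ be the set of nodes that hold at some state of $\M$, and $\Fail(\M)$ the set of those that fail at some state. These sets are equivariant, so they take finitely many values. Stale models are closed under finite disjoint unions. Hence there is a stale model $\N$ such that
\begin{equation}\label{eq:max}
\Fail(\M)\subseteq\Fail(\N)\qquad\text{for every stale }\M.
\end{equation}
Obtain $\A^\circ$ from $\A$ as follows:
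\begin{itemize}
\item a $\Box$-node $v$ becomes $\bot$ if $v^+\in\Fail(\N)$, and $\top$ otherwise;
\item a $\diam$-node $v$ becomes $\top$ if $v^+\in\Sat(\N)$, and is unchanged otherwise.
\end{itemize}
For a plain $\M$, let $\M\rhd\N$ be the disjoint union of $\M$ and $\N$ with added transitions from all states of $\M$ to all states of $\N$. This is a plain model, and the states of $\N$ satisfy the same nodes in it as in $\N$.

Suppose that $y$ satisfies \freshpath{} in $\M$. It does so in $\M\rhd\N$ too, so $\exists$ wins the game of $\A$ there from $\pair{v_0}{y}$. Her winning strategy never leaves $\M$ at an unchanged $\diam$-node $v$, because $v^+\notin\Sat(\N)$. While in $\M$ it never reaches a $\Box$-node $v$ with $v^+\in\Fail(\N)$, because $\forall$ would win by moving to $\N$. So the same strategy wins the game of $\A^\circ$ on $\M$.

Next suppose that $\M$ is stale and that $\exists$ wins the game of $\A^\circ$ on $\M$ from some $\pair{v_0}{y}$. An infinite path in $\M\rhd\N$ stays in $\M$ or has a tail in $\N$, so $\M\rhd\N$ is stale. Let $\exists$ use her strategy in the game of $\A$ on $\M\rhd\N$, until a changed node $v$ is reached. This node must have become $\top$. If it is a $\diam$-node, she wins by moving to a state of $\N$ that satisfies $v^+$. If it is a $\Box$-node, then by~\eqref{eq:max} all states of $\M\rhd\N$ satisfy $v^+$, and she wins again. Thus $v_0$ holds at a state of a stale model, a contradiction.

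It remains to add to $\A^\circ$ a new $\diam$-node $v_*$ with successor $v_0$.
\end{proof}

\section{Generators}\label{sec:gen}

\subsection{Games with output}

\begin{defin}
An \emph{arena} is an equivariant orbit-finite directed graph on a set $P$, with an equivariant rank function, partitioned equivariantly into $\exists$-nodes, $\forall$-nodes and \emph{output nodes}. Each output node has exactly one successor and carries an atom, which depends equivariantly on the node.
\end{defin}

A \emph{round} from $p\in P$ is played as a parity game until an output node is visited. If that node has atom $a$ and successor $p'$, the round \emph{outputs} $a$ and \emph{returns} $\pair{a}{p'}$; the next round starts from $p'$. A round that never visits an output node is \emph{won} by one of the players, by the usual rules for dead ends and infinite plays.

For $Z\subseteq\Atoms\times P$, let $\Gamma(Z)$ be the set of nodes from which $\exists$ can ensure that she wins the round or it returns a pair in $Z$. The operator $\Gamma$ is monotone and equivariant. Parity games are determined~\cite{EJ91}, so from a node outside $\Gamma(Z)$ the player $\forall$ can ensure that he wins the round or it returns a pair outside $Z$.

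For words $w\in\Atoms^*$ and finite sets $F\subseteq\Atoms$, define
\begin{align*}
W(\epsilon)&=P, & W(aw)&=\Gamma(\{a\}\times W(w)),\\
R_0(F)&=\emptyset, & R_{m+1}(F)&=\Gamma\big(\{\pair{a}{p}\mid a\in F\text{ or }p\in R_m(F+a)\}\big),
\end{align*}
and let $R(F)$ be the union of the increasing chain of sets $R_m(F)$. Unless she wins a round first, $\exists$ can force the output $w$ from a node in $W(w)$. From a node in $R_m(F)$ she can force, within $m$ rounds, an output that belongs to $F$ or repeats an earlier one. Note that $W(ww')\subseteq W(w)$.

\begin{defin}
An arena is a \emph{generator} if $W(w)\not\subseteq R(\emptyset)$ for every repetition-free word $w\in\Atoms^*$.
\end{defin}

\begin{thm}\label{thm:char}
For every oligomorphic structure $\Atoms$, the following are equivalent:
\begin{enumerate}
\item \freshpath{} is definable on plain models;
\item there is a generator over $\Atoms$;
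\item \freshpath{} is definable on all finitary models, orbit-finite or not.
\end{enumerate}
\end{thm}

Clearly (3) implies (1). We prove the other two implications after two lemmas.

\begin{lem}\label{lem:safe}
From a node $p\notin R(F)$, the player $\forall$ can ensure that he wins the round or it returns some $\pair{a}{p'}$ with $a\notin F$ and $p'\notin R(F+a)$.
\end{lem}
\begin{proof}
The sets $Z_m=\{\pair{a}{p'}\mid a\in F\text{ or }p'\in R_m(F+a)\}$ increase with $m$ and are supported by $F$. By (O1) their union equals some $Z_m$, and $p\notin R_{m+1}(F)=\Gamma(Z_m)$.
\end{proof}

So $p\notin R(\emptyset)$ if and only if $\forall$ can play from $p$ in such a way that $\exists$ never wins a round and no atom is output twice.

Let $D(p)$ be the set of atoms that occur in some word $w$ with $p\in W(w)$. The function $D$ is equivariant.

\begin{lem}\label{lem:sep}
\leavevmode
\begin{enumerate}
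\item[(a)] In every arena, if $p\notin R(F)$ then $D(p)\cap F=\emptyset$.
\item[(b)] In a generator, for all disjoint finite $F,T\subseteq\Atoms$ there is a node $p$ with $T\subseteq D(p)$ and $D(p)\cap F=\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $p\in W(aw)\setminus R(F)$, and play the strategy of $\exists$ against the one from Lemma~\ref{lem:safe}. The players cannot both win the round, so it returns. We get $a\notin F$ and a node in $W(w)\setminus R(F+a)$. Iterating this proves (a).

For (b), let $u$ and $w$ list $F$ and $T$ without repetitions. Start from a node in $W(uw)\setminus R(\emptyset)$, iterate to obtain $p\in W(w)\setminus R(F)$, and apply (a).
\end{proof}

\subsection{From formulas to generators}

\begin{proof}[Proof of (1)$\Rightarrow$(2)]
Take the automaton from Lemma~\ref{lem:box}, with ranks at most $d$.

\smallskip\noindent\emph{The arenas.}
Let $B$ be the set of pairs $\pair{v}{i}$ where $v$ is a $\diam$-node and $0\leq i\leq d$. Define an arena $\G$, with operator $\Gamma$, whose nodes are the elements of $B$ and the triples in $V\times\Atoms\times\{0,\ldots,d\}$. Ranks are inherited from $V$.
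\begin{itemize}
\item At $\pair{v}{i}\in B$, $\exists$ chooses an atom $a$ and moves to $\langle v^+,a,\max(i,\Omega(v^+))\rangle$.
\item At $\langle v,a,i\rangle$ with $v$ of kind $\vee$ or $\wedge$, the player who owns $v$ chooses a successor $v'$ and moves to $\langle v',a,\max(i,\Omega(v'))\rangle$.
\item If $v$ is a literal then $\langle v,a,i\rangle$ is a dead end, won by $\exists$ if and only if the literal holds at states labelled $a$.
\item If $v$ is a $\diam$-node then $\langle v,a,i\rangle$ is an output node with atom $a$ and successor $\pair{v}{i}$.
\end{itemize}
A round from $B$ is thus the part of an acceptance game spent in one visit to a state, whose label is chosen by $\exists$. The number $i$ records the greatest rank seen.

For an equivariant $O\subseteq B$, put
\[
L^0_O=O,\qquad L^{j+1}_O=L^j_O\cup\big(B\cap\Gamma(\Atoms\times L^j_O)\big).
\]
By (O1), this chain stabilizes at a set $L_O$. Obtain $\G_O$ from $\G$ by turning every output node whose successor is outside $L_O$ into a dead end lost by $\exists$. Write $W^O$ and $R^O$ for the sets $W$ and $R$ in $\G_O$. There are finitely many choices of $O$.

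Let $w$ be a repetition-free word of length $n\geq1$ with no letter in $\acl(\emptyset)$. We claim that $W^O(w)\not\subseteq R^O(\emptyset)$ for some $O$. Suppose not. By (O1) and equivariance, there is an $m\geq1$ such that for all $O$,
\begin{equation}\label{eq:bad}
L_O=L^m_O\qquad\text{and}\qquad W^O(u)\subseteq R^O_m(\emptyset)\ \text{ for all $u$ in the orbit of $w$.}
\end{equation}

\smallskip\noindent\emph{Two plain models.}
The model $\Y$ has states $\pair{u}{j}$ for $u$ in the orbit of $w$ and $1\leq j\leq n$, labelled by the letter $u_j$. Its transitions are $\pair{u}{j}\step\pair{u}{j+1}$ for $j<n$, and $\pair{u}{n}\step\pair{u'}{1}$ for all $u'$. By (O3), $\pair{w}{1}$ satisfies \freshpath{}. So $\exists$ has a winning strategy $\sigma$ from the node $v_*$ at the state $\pair{w}{n}$.

The states of $\M$ are the nonempty words of length at most $2m$, labelled by their last letters. For every atom $a$ there is a transition $t\step ta$ if $|t|<2m$, and a \emph{restart} transition $t\step a$ if $t$ contains a repetition. An infinite path restarts infinitely often, and it repeats a label between any two restarts. So $\M$ is stale. We contradict Lemma~\ref{lem:box}(ii) by showing that $v_*$ holds at the states $aa$ of $\M$.

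\smallskip\noindent\emph{Transfer of the strategy.}
An \emph{episode} of a play on $\Y$ leads from a $\diam$-node at a state of the form $\pair{u}{n}$ to the next such position, so it consists of $n$ rounds. Its \emph{outcome} is the pair in $B$ formed by its last node and the greatest rank seen after its first position.

While playing on $\M$, $\exists$ builds a \emph{shadow} play on $\Y$ that conforms to $\sigma$. Suppose that the real play is at a $\diam$-node $v$ and at a state containing a repetition, and that the shadow play is about to start an episode at a node $\hat v$ from the orbit of $v$. Initially this holds with $v=\hat v=v_*$.

Let $\pair{u}{1}$ be the state that $\sigma$ chooses next. Let $O$ be the least equivariant set containing the outcomes of all episodes that continue the shadow play according to $\sigma$. View these continuations as plays in $\G$ from $\pair{\hat v}{0}$. We show, by downward induction on $j\leq n$, that every node reached by one of them after $j$ rounds lies in
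\[
L_O\cap W^O(u_{j+1}\cdots u_n).
\]
For $j=n$ this holds because $O\subseteq L_O$. For $j<n$, the strategy $\sigma$ either wins the next round or returns $u_{j+1}$ together with a node in $L_O\cap W^O(u_{j+2}\cdots u_n)$. This proves membership both in $L_O$ and in $W^O(u_{j+1}\cdots u_n)$.

In particular $\pair{\hat v}{0}\in W^O(u)$. By~\eqref{eq:bad} and equivariance, $\pair{v}{0}\in R^O_m(\emptyset)$. Unless she wins a round, $\exists$ can therefore produce a repetition within $m$ rounds from $\pair{v}{0}$, arriving in $L_O$. Within $m$ further rounds she can win a round or arrive at some $\pair{v'}{i}\in O$. She plays these rounds on $\M$, using a restart for the first one and appending a letter for each of the others. If all the rounds return, the state reached contains a repetition. By the definition of $O$, she can then extend the shadow play by an episode with an outcome $\pair{\hat v'}{i}$, where $\hat v'$ is in the orbit of $v'$. This restores the situation assumed above.

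If this is repeated forever, the two plays split into corresponding finite segments with the same greatest ranks. The shadow play is won by $\exists$, hence so is the real one. This contradiction proves the claim.

\smallskip\noindent\emph{Atoms with finite orbits.}
The disjoint union of the arenas $\G_O$ satisfies the generator condition for all words that avoid the finite set $C=\acl(\emptyset)$; the empty word is a prefix of a nonempty one. To cover all words, let the nodes also store a set $H\subseteq C$, initially empty. At the start of a round $\exists$ gets two options. She may output an atom of $C\setminus H$ and add it to $H$, leaving the old node unchanged. Or she may play a round of the old arena, which she loses if it outputs an atom of $C$. A node that works in the old arena for $w$ with the letters from $C$ deleted now works for $w$.
\end{proof}

\subsection{From generators to formulas}

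\begin{proof}[Proof of (2)$\Rightarrow$(3)]
Given a generator on $P$, we build an automaton in which $\exists$ chooses a path and makes the generator output all atoms on it. A second node $s\in P$ encodes, as $\pred(x)\cap D(s)$, the atoms of the current state $x$ that remain to be output.
\begin{itemize}
\item At the initial node, $\exists$ chooses $p\notin R(\emptyset)$ and goes to $\mathsf{enter}(p)$.
\item At $\mathsf{enter}(p)$ she chooses $s\in P$, claims that $\pred(x)\subseteq D(s)$, and goes to $\mathsf{work}(p,s)$.
\item At $\mathsf{work}(p,s)$ she may claim that $\pred(x)\cap D(s)=\emptyset$ and go to $\mathsf{enter}(p)$ at a successor state of her choice.
\item Alternatively, at $\mathsf{work}(p,s)$ she chooses $a\in D(s)$ and $s'\in P$, and claims that
\[
a\in\pred(x)\quad\text{and}\quad\pred(x)\cap D(s')=(\pred(x)\cap D(s))\setminus\{a\}.
\]
A round of the generator is then played from $p$, with $x$ unchanged. If it returns $\pair{a}{p'}$, the play goes to $\mathsf{work}(p',s')$. If it outputs another atom, $\exists$ loses.
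\end{itemize}
Each claim is a conjunction of literals. For example, the last equality is the conjunction of $\neg b$ over the symmetric difference of $D(s')$ and $D(s)\setminus\{a\}$. A claim is implemented by a $\wedge$-node where $\forall$ either picks one of these literals or lets the play continue. Nodes inside rounds keep their ranks, and the $\mathsf{work}$ nodes get an even rank greater than all others. All nodes are tagged tuples of bounded length over $P$ and $\Atoms$, so this is an automaton. By Lemma~\ref{lem:aut}, it is enough to show that its initial node defines \freshpath{} on finitary models.

Suppose that $\exists$ has a winning strategy from a state $x_0$. Let $\forall$ refute any false claim, accept all true claims, and play the rounds by Lemma~\ref{lem:safe}, with $F$ the set of outputs so far. The resulting play is won by $\exists$, so all claims are true, all rounds return, and the play is infinite. Each visit to a state $x$ ends after exactly $|\pred(x)|$ rounds, which output the atoms of $\pred(x)$. No atom is output twice, so the states visited form an infinite fresh path.

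Conversely, let $x_0\step x_1\step\cdots$ be a fresh path in a finitary model supported by $S$. Let the word $w_i$ list $\pred(x_i)$ without repetitions, and let $S_i\supseteq S\cup\pred(x_i)$ be a finite support of $x_i$. For $n\geq i$ put
\[
Q_{i,n}=\bigcup_{\pi\in\aut_{S_i}}W\big((w_i\cdots w_n)\cdot\pi\big).
\]
These sets are supported by $S_i$ and decrease with $n$, so they stabilize at a set $Q_i$. Since every $w_0\cdots w_n$ is repetition-free, $Q_0$ contains a node outside $R(\emptyset)$, and $\exists$ starts with it.

She maintains the following invariant: after $i$ transitions, the play is at $\mathsf{enter}(p)$ in a state $x$ such that $p\in Q_i\cdot\rho$ and $x=x_i\cdot\rho$ for some $\rho\in\aut_S$. The game is supported by $S$, so to describe her next moves we may assume that $\rho$ is the identity. Choose $n>i$ with $Q_{i+1,n}=Q_{i+1}$, and $\pi\in\aut_{S_i}$ with $p\in W((w_i\cdots w_n)\cdot\pi)$. Note that $\pi$ fixes $w_i$ and $x_i$. Unless she wins a round, $\exists$ can output $w_i$ and arrive at a node in
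\[
W\big((w_{i+1}\cdots w_n)\cdot\pi\big)\subseteq Q_{i+1}\cdot\pi.
\]
By Lemma~\ref{lem:sep}(b), she can choose the nodes $s,s'$ so that all her claims are true. She then moves to the successor $x_{i+1}\cdot\pi$ of $x_i$, which restores the invariant. In every resulting play she wins a round, or $\forall$ picks a true literal, or $\mathsf{work}$ nodes occur infinitely often. So she wins.
\end{proof}

\section{Atoms without generators}\label{sec:no}

\subsection{Separating finite sets}
Many structures are excluded by Lemma~\ref{lem:sep}(b) alone. A structure is \emph{NIP}, or lacks the independence property, if for every first-order formula $\varphi(x,\vec y)$ the family of sets $\{a\mid\varphi(a,\vec c)\}$ has finite VC dimension. For $r\geq3$, the \emph{Henson graph} $H_r$ is the Fra\"iss\'e limit of the finite graphs without $r$-cliques.

\begin{prop}\label{prop:nip}
There is no generator over an oligomorphic NIP structure, or over a Henson graph.
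\end{prop}
\begin{proof}
Each orbit of an arena is an equivariant image of an orbit of tuples of atoms, and equivariant relations on atoms are first-order definable by the Ryll-Nardzewski theorem~\cite{Hod93}. Over an NIP structure, $\{D(p)\mid p\in P\}$ is therefore a finite union of families of finite VC dimension, and it has finite VC dimension itself. In a generator this family shatters every finite set, by Lemma~\ref{lem:sep}(b).

Now consider an arena over $H_r$ whose nodes have supports of size at most $k$. By Folkman's theorem~\cite{Fol70}, some finite graph without $r$-cliques cannot be covered by $2k$ vertex sets without $(r-1)$-cliques. Let $F$ and $T$ be disjoint copies of it in $H_r$, and let $S$ support a node $p$, with $|S|\leq k$. Singletons and neighbourhoods of vertices contain no $(r-1)$-cliques. So each of $F$ and $T$ has a vertex that is outside $S$ and has no neighbour in $S$. These two vertices lie in one $S$-orbit, so $D(p)$ contains both or neither. Hence the conclusion of Lemma~\ref{lem:sep}(b) fails.
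\end{proof}

\subsection{Random structures}
In the random graph any two disjoint finite sets are separated by a neighbourhood, so another argument is needed. The idea is that information stored in one atom cannot be reliably copied to a new one.

For a finite relational signature $\tau$, let $\Atoms_\tau$ be the Fra\"iss\'e limit of all finite $\tau$-structures equipped with an additional total order $<$. An \emph{embedding} is an injection that preserves and reflects all relations. Every embedding of a finite subset of $\Atoms_\tau$ into $\Atoms_\tau$ extends to an automorphism, and an atom supported by a finite set belongs to that set.

\begin{thm}\label{thm:random}
There is no generator over $\Atoms_\tau$.
\end{thm}
\begin{proof}
Suppose that there is one, and that its nodes have supports of size at most $k$. Put $\ell=4k^2+k+1$. The order is dense and has no endpoints, so we can partition $\Atoms_\tau$ into nonempty convex \emph{zones} $I_1<\cdots<I_\ell$ without endpoints. We use the following extension property: any finite ordered $\tau$-structure extending a finite $X\subseteq\Atoms_\tau$ can be realized over $X$ with the new points in prescribed zones, provided that the zones are compatible with the order. To see this, first add to $X$ two atoms of each zone, to serve as lower and upper bounds in it.

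\smallskip\noindent\emph{The word.}
A \emph{block} is a word of length $\ell$ whose $i$-th letter is in $I_i$. Let $n$ bound the number of $S$-orbits of $\Atoms_\tau^\ell$ for all $|S|\leq k$. A word has \emph{depth} $0$ if it is empty, and depth $h+1$ if it has the form
\begin{equation}\label{eq:depth}
B_0\,u_1\,B_1\,u_2\cdots u_n\,B_n,
\end{equation}
where the $B_i$ are blocks and the $u_i$ have depth $h$. Fix a repetition-free word $w$ of depth $k+1$ and a node in $W(w)\setminus R(\emptyset)$.

\smallskip\noindent\emph{Two plays.}
We run two plays from this node. In the \emph{left} play $\exists$ follows her strategy for $w$, and we choose the moves of $\forall$. In the \emph{right} play $\forall$ follows Lemma~\ref{lem:safe}, and we choose the moves of $\exists$. If $p$ and $p'$ are the current left and right nodes, we maintain:
\begin{itemize}
\item a support $S$ of $p$ with $|S|\leq k$, and a zone-preserving embedding $f:S\to\Atoms_\tau$ with $p'=p\cdot f$, where $f$ acts as any automorphism extending it;
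\item a finite set of \emph{links}, which are pairs $\pair{a}{b}$ of atoms, no two with the same left end or the same right end.
\end{itemize}
Initially $f$ is an identity and there are no links.

When $\exists$ moves on the left from $p$ to $q$, choose a support $S'$ of $q$ of size at most $k$. Extend $f$ to a zone-preserving embedding $g$ of $S\cup S'$ whose new values are not right ends of links, and move on the right to $q\cdot g$. When $\forall$ moves on the right from $p'$ to $q'$, extend $f^{-1}$ in the same way to a support of $q'$ of size at most $k$, avoiding left ends of links. Let $S'$ be the image of that support and $g$ the inverse of the extension, and move on the left to $q'\cdot g^{-1}$. In both cases the copied move is legal by equivariance, $g$ has domain $S\cup S'$, and we continue with $S'$ and $g|_{S'}$.

The atoms of $S'\setminus S$ are \emph{born} in this move. The move \emph{spoils} a link $\pair{a}{b}$ if $a$ is in the domain of $g$ or $b$ is in its range; so it spoils at most $4k$ links. We choose the extension so that:
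\begin{enumerate}
\item[($*$)] for each link $\pair{a}{b}$ not spoiled by this move, $g\cup\{a\mapsto b\}$ preserves and reflects the relations of $\tau$ on all tuples that contain both $a$ and an atom born in this move.
\end{enumerate}
The extension property permits this. On the side where we choose new atoms, a tuple constrained by ($*$) contains a new atom and exactly one atom not matched by $g$. The latter determines the link, so no tuple is constrained twice. Condition ($*$) does not concern the order.

At an output node both plays pass to the successor, with $S$ and $f$ unchanged. If the left output is $a$, then $a\in S$ and the right output is $f(a)$. The two plays always visit nodes of the same orbit, so a round that did not return would have the same winner on both sides. That is impossible, since $\exists$ loses no round on the left and $\forall$ loses none on the right. So the left play outputs $w$, and the right play outputs distinct atoms.

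\smallskip\noindent\emph{The links.}
We proceed in stages $j=0,\ldots,k$. At the start of stage $j$, the left play is about to output a factor~\eqref{eq:depth} of depth $k+1-j$. Choose $s<t$ such that $B_s$ and $B_t$ are in the same $S$-orbit, for the current $S$. Continue both plays until $B_s$ has been output. Then add $\ell$ links: the $i$-th one joins the $i$-th letter of $B_t$ to the right output that accompanied the $i$-th letter of $B_s$. Both its ends lie in $I_i$. This ends the stage, and the next one works inside $u_{s+1}$. Different links have different left ends and different right ends, because both outputs are repetition-free.

\smallskip\noindent\emph{The contradiction.}
Stop after stage $k$, and let $p,p',S,f$ have their final values. No left end of a link has been output on the left yet, so all left ends belong to $D(p)$. All right ends have been output on the right, so by Lemma~\ref{lem:sep}(a) none belongs to $D(p')$. It is now enough to find a link $\pair{a}{b}$ such that $f'=f\cup\{a\mapsto b\}$ is an embedding. Indeed, an automorphism extending $f'$ would map $p$ to $p'$ and $a$ to $b$, contrary to the equivariance of $D$.

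For each atom of $S$ consider its most recent birth; an atom present throughout counts as born before stage $0$. Its image under $f$ has not changed since then. There are $k+1$ stages, so in some stage $j$ none of these births took place. Of the $\ell$ links added in stage $j$, at most $4k^2$ are spoiled by one of these births, and at most $k$ lie in a zone that meets $S$. Let $\pair{a}{b}$ be one of the others. Its zone is disjoint from $S$ and from $f(S)$, so $f'$ is injective and preserves the order.

Consider a relation of $\tau$ and a tuple over $S+a$ that contains $a$. Suppose first that some other atom in the tuple was born after stage $j$, and take the latest such birth. At that move the link existed and was not spoiled, and $g$ agreed with $f$ on the atoms of the tuple other than $a$. By ($*$), $f'$ preserves and reflects the relation on this tuple.

Otherwise, all atoms of the tuple other than $a$ have been in the support since the start of stage $j$. Let $a'$ be the letter of that stage's block $B_s$ whose output was accompanied by $b$. By the choice of $s$ and $t$, replacing $a$ with $a'$ does not change the orbit of the tuple. When $a'$ was output, the current embedding mapped $a'$ to $b$ and agreed with $f$ on the other atoms of the tuple. So again $f'$ preserves and reflects the relation. Thus $f'$ is an embedding.
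\end{proof}

\begin{cor}\label{cor:graphs}
\freshpath{} is undefinable on plain models over:
\begin{enumerate}
\item every oligomorphic NIP structure;
\item every first-order reduct of some $\Atoms_\tau$, including the random graph, the ordered random graph, the random tournament and the random uniform hypergraphs;
\item every countably infinite homogeneous graph.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{thm:char}, we need to exclude generators. Part (1) is Proposition~\ref{prop:nip}. A generator over a reduct of $\Atoms_\tau$ is still equivariant and orbit-finite over $\Atoms_\tau$, with the same sets $W$ and $R$. So (2) follows from Theorem~\ref{thm:random}.

By the theorem of Lachlan and Woodrow~\cite{LW80}, a countably infinite homogeneous graph is, up to complementation, the random graph, a Henson graph, or a disjoint union of cliques of equal size. Graphs of the last kind are NIP, and complementation does not change the automorphism group. So (3) follows from (2) and Proposition~\ref{prop:nip}.
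\end{proof}

Each of (1) and (2) includes the ordered atoms of~\cite{KL19}.

\section{Atoms with generators}\label{sec:yes}

Finite directed graphs with no directed cycles of length at most $3$ form a free amalgamation class. Its Fra\"iss\'e limit $\mathbb{D}$ is one of the homogeneous directed graphs of Henson~\cite{Hen72}. We write $E$ for its edge relation.

\begin{thm}\label{thm:digraph}
There is a generator over $\mathbb{D}$. Hence, over $\mathbb{D}$, \freshpath{} is definable on all finitary models.
\end{thm}
\begin{proof}
A round starts from an atom $c$. First $\forall$ chooses $d$ with $E(d,c)$. Then $\exists$ chooses $a$ and $c'$ such that
\begin{equation}\label{eq:move}
\neg E(a,d),\qquad E(d,c'),\qquad a\neq c',\qquad\neg E(c',a),
\end{equation}
and the round returns $\pair{a}{c'}$.

We show by induction that $c\in W(u)$ whenever $u$ is repetition-free and $E(c,b)$ holds for all its letters $b$. Let $u=aw$, and let $\forall$ choose $d$. Since $E(d,c)$ and $E(c,b)$, every letter $b$ of $u$ satisfies $b\neq d$ and $\neg E(b,d)$. Extend the subgraph on $d$ and these letters by a new vertex $c'$, with an edge from $d$, edges to the letters of $w$, and no others. This creates no cycle of length at most $3$, so such a $c'$ exists in $\mathbb{D}$. It satisfies~\eqref{eq:move}, and $c'\in W(w)$ by the inductive assumption. A suitable $c$ exists for every $u$, so $W(u)$ contains an atom.

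It remains to show that no atom is in $R(\emptyset)$. The player $\forall$ maintains the invariant that $b\neq c$ and $\neg E(c,b)$ for all $b$ in the set $F$ of past outputs. Thanks to it, he can choose a new vertex $d$ with an edge to $c$ and edges from all of $F$. Then~\eqref{eq:move} forces $a\notin F$. For $b\in F$ we have $E(b,d)$ and $E(d,c')$, hence $b\neq c'$ and $\neg E(c',b)$. The same holds for $a$ by~\eqref{eq:move}, so the invariant is preserved.
\end{proof}

On plain models the nodes $s$ in the proof of Theorem~\ref{thm:char} are not needed, and the resulting definition of \freshpath{} is
\[
\bigvee_{e}\nu X_e.\Big\{X_c.\bigwedge_{d\,:\,E(d,c)}\ \bigvee_{a,c'\,:\,\text{\eqref{eq:move}}}(a\land\diam X_{c'})\Big\}_{c\in\mathbb{D}}.
\]

\begin{exa}\label{exa:scalar}
Over other atoms even a scalar formula may suffice. Take the Fra\"iss\'e limit of finite sets with a ternary relation $a<_cb$ such that each $<_c$ is a total order on the whole set. From a node $\pair{c}{a}$, let $\exists$ output any $b$ with $a<_cb$ and move to $\pair{c}{b}$. Every repetition-free word is increasing in some $<_c$, so this is a generator. By the proof of Theorem~\ref{thm:char}, a state of a plain model that satisfies \freshpath{} starts an infinite path that is increasing in some $<_c$. So on plain models \freshpath{} is defined by
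\[
\bigvee_c\nu X.\bigvee_{a<_cb}\big(a\land\diam(b\land X)\big).
\]
\end{exa}

\section{Limitations of bisimulation games}\label{sec:bisim}

A \emph{$k$-bisimulation}~\cite[Sect.~8]{KL19} is a symmetric relation on pairs $\pair{x}{\vec a}$ of a state and a tuple of at most $k$ atoms. Whenever it relates $\pair{x}{\vec a}$ to $\pair{y}{\vec b}$, it is required that:
\begin{itemize}
\item $\pair{\pred(x)}{\vec a}$ and $\pair{\pred(y)}{\vec b}$ are in the same orbit;
\item for each $x\step x'$ there is $y\step y'$ with $\pair{x'}{\vec a}$ related to $\pair{y'}{\vec b}$;
\item for each $\vec c$ of length at most $k$ there is $\vec d$ such that $\pair{\vec a}{\vec c}$ and $\pair{\vec b}{\vec d}$ are in the same orbit, and $\pair{x}{\vec c}$ is related to $\pair{y}{\vec d}$.
\end{itemize}
Undefinability in the vectorial calculus is proved in~\cite{KL19} by finding, for every $k$, two $k$-bisimilar states that disagree on the property. For Corollary~\ref{cor:graphs} this is impossible. The proof below uses the observation, made for equality atoms in~\cite{KL19,EK19}, that only the part of the history within the support of the current state matters.

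\begin{prop}\label{prop:bisim}
In a plain model over the random graph, if $\pair{x}{\epsilon}$ and $\pair{y}{\epsilon}$ are $5$-bisimilar then $x$ and $y$ agree on \freshpath{}.
\end{prop}
\begin{proof}
Call a relation between a state and at most five atoms \emph{invariant} if it respects $5$-bisimilarity. Equivariant relations on atoms and the relation $a=\lab(x)$ are invariant. Invariance is preserved by arbitrary Boolean combinations, by $\diam$ and by quantification over atoms, as long as at most five atom variables are free at a time.

For an ordinal $\alpha$ and a finite set $F$, let $H_\alpha(x,F)$ mean:
\begin{equation}\label{eq:H}
\text{for all $\beta<\alpha$: \ $\lab(x)\notin F$, and $H_\beta(y,F+\lab(x))$ for some $x\step y$.}
\end{equation}
Then $x$ satisfies \freshpath{} if and only if $H_\alpha(x,\emptyset)$ for all $\alpha$. Let $S$ be a finite support of $x$; note that $\lab(x)\in S$. The condition $H_\alpha(x,F)$ is antitone in $F$. By induction it depends only on $F\cap S$, since a witness $y$ can be moved by $\aut_S$ so that its support avoids $F\setminus S$. Extend $H_\alpha$ to infinite $F$ by $H_\alpha(x,F)=H_\alpha(x,F\cap S)$.

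Write $N(c)$ for the neighbourhood of $c$. We show by induction on $\alpha$ that $H_\alpha(x,N(c)+a+b)$ and $H_\alpha(x,\emptyset)$ are invariant. Let $H'(x,F)$ denote condition~\eqref{eq:H} for a possibly infinite $F$. By the inductive assumption, $H'(x,N(c))$ and $H'(x,N(c)+b)$ are invariant. By antitonicity, $H'(x,F)$ implies $H_\alpha(x,F)$. The converse holds for $F=N(c)$ with $c\notin S$, because the support of a witness can then be moved off $N(c)\setminus S$ by $\aut_S$. Define
\[
T(x)=\{b\mid H'(x,N(c))\text{ and not }H'(x,N(c)+b),\text{ for some }c\neq b\}.
\]
The relation $b\in T(x)$ is invariant. We have $T(x)\subseteq S$, since for $b\notin S+c$ the support of a witness can be moved off $b$ by $\aut_{S+c}$.

Given $F$ and $b\notin T(x)$, choose $c\notin S+b$ with $N(c)\cap S=F\cap S$. Then
\[
H_\alpha(x,F)\ \Rightarrow\ H'(x,N(c))\ \Rightarrow\ H'(x,N(c)+b)\ \Rightarrow\ H_\alpha(x,F+b).
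\]
So $H_\alpha(x,F)$ depends only on $F\cap T(x)$, and therefore
\[
H_\alpha(x,F)\iff\exists c'.\ N(c')\cap T(x)=F\cap T(x)\ \land\ H'(x,N(c')).
\]
For $F=N(c)+a+b$ or $F=\emptyset$, the right-hand side needs at most five atom variables, so it is invariant.
\end{proof}

\section{Future work}\label{sec:future}

\noindent{\bf Recognizing generators.}
Theorem~\ref{thm:char} is an exact criterion, but it is not an algorithm. We do not know whether the existence of a generator is decidable for homogeneous structures given by finitely many forbidden substructures. We also have no explicit list of the homogeneous directed graphs that admit one.

\smallskip\noindent{\bf The scalar calculus.}
Our negative results apply to scalar formulas as well, and Example~\ref{exa:scalar} gives a positive case. We leave open which atoms make \freshpath{} definable on plain models by a scalar formula.

\end{document}
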